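\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmI}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal O}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sqcl}{\co_K^{\times,+}/\co_K^{\times 2}}

\title[Most totally real fields have no universal form]{A short proof that most totally real fields have \\ neither a universal form nor the Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
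Daans, Kala, Man, Widmer and Yatsyna proved that the totally real fields with a universal quadratic form, and those with the Northcott property, are meager in the constructible topology. We give a short proof of both results from a single sequence of cyclotomic units. The key step is a reflection argument showing that a positive definite lattice of rank $n$ represents at most $n$ square classes of units. This improves their bound $2n-2$ to the optimal one and answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

Four squares suffice to represent every positive integer, but Siegel \cite{Sie} found that, over a totally real number field other than $\Q$ and $\Q(\sqrt5)$, no number of integral squares represents all totally positive integers. One therefore looks among all positive definite quadratic forms with coefficients in the ring of integers $\co_K$ for a \emph{universal} one, that is, one whose values on integral vectors include every totally positive element of $\co_K$. When $K$ is a number field, such a form exists by \cite{HKK}, although it may need many variables \cite{BK,KYZ}.

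In infinite degree there may be no universal form at all. Daans, Kala and Man \cite{DKM} showed that there is none if $\co_K$ has the \emph{Northcott property}, meaning that it has only finitely many elements of house below any given bound. (The \emph{house} of an algebraic integer is the maximal modulus of its conjugates.) Together with Widmer and Yatsyna \cite{DKMWY}, they then proved that a typical field has neither a universal form nor the Northcott property.

The word ``typical'' refers to Baire category, as in the earlier work \cite{DF,EMSW} on definability. Let $\Q^{\tr}\subset\R$ be the field of totally real algebraic numbers, and $\mc X$ the set of its subfields. The \emph{constructible topology} on $\mc X$ has as a basis the sets
\[
H(S,T)=\{K\in\mc X\mid S\subset K,\ T\cap K=\emptyset\},\qquad S,T\subset\Q^{\tr}\text{ finite}.
\]
It is compact and Hausdorff, so a \emph{meager} set (a countable union of nowhere dense sets) has dense complement. The purpose of this note is to give a simpler proof of the following result, which combines Theorems 1 and 3 of \cite{DKMWY}.

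\begin{thmI}[see Theorem \ref{thm:meager}]\label{TI:meager}
For all $K\in\mc X$ outside a meager set, there is no universal quadratic form over $K$, and $\co_K$ does not have the Northcott property.
\end{thmI}

As in \cite{DKMWY}, the obstruction to universality comes from units. Write $\co_K^{\times,+}$ for the group of totally positive units of $\co_K$ and $\co_K^{\times2}$ for the group of squares of units. A form \emph{represents a class} of $\sqcl$ if one of its values lies in that class.

\begin{thmI}[see Theorem \ref{thm:units}]\label{TI:units}
Over any $K\in\mc X$, the number of classes of $\sqcl$ represented by a positive definite quadratic form in $n$ variables is at most $n$.
\end{thmI}

For \emph{classical} forms, whose mixed coefficients lie in $2\co_K$, this is well known, because a vector of unit norm splits off as an orthogonal summand (see \cite[Proposition 4.2]{DKM}). For general forms the splitting fails. The authors of \cite{DKMWY} obtained the bound $2n-2$ for $n\geq2$ and asked, at the end of their Section 3, whether more than $n$ classes can occur. Theorem \ref{TI:units} shows that they cannot; we know of no earlier answer.

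In particular, a field with a universal ternary form has $|\sqcl|\leq2$, as this order is a power of $2$. This extends \cite[Proposition 2.5]{KKK} to non-classical forms. For these, Kitaoka's conjecture that only finitely many totally real number fields have a universal ternary form is still open, while the classical case is settled in the recent preprint \cite{KKOY}.

We keep the plan of \cite{DKMWY}: first bound the number of represented classes, then show that a typical field has infinitely many. Both steps are carried out differently.

For the first step, \cite{DKMWY} uses Kronecker's theorem to describe the totally real integers between $0$ and $4$, analyzes their square classes, and then runs an induction on the rank with a separate treatment of rank $2$. We observe instead that a vector of unit norm, even if it does not split off, defines a reflection of the lattice. Reflections let us choose vectors for the different classes at mutually non-acute angles in an open half-space, and such vectors are linearly independent. The geometric idea is classical: it underlies the fact that every root of a finite reflection group is conjugate to a simple root \cite[Sections 1.3--1.5]{Hum}. Over totally real fields, Sakamoto, Suzuki and Tamori \cite{SST}, extending work of Mimura, use simple roots to classify the lattices generated by vectors of norm $2$. Here we treat vectors of several unit norms at once, and we need no classification.

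For the second step, \cite{DKMWY} combines Erd\H{o}s's theorem on squarefree values of cubic polynomials with results of \cite{DKM} on units in biquadratic fields. The Northcott property is handled there by a second category argument, using the numbers $2\cos(2\pi/q)$ and Dirichlet's theorem on primes in progressions. We use the similar numbers $4\sin^2(2\pi/pq)$, with $p\neq q$ odd primes, for both purposes. They are totally positive units of bounded house, and a change of sign under one automorphism tells their square classes apart. (That real cyclotomic fields can have arbitrarily many square classes of totally positive units was shown by Dummit and Kisilevsky \cite{DK}, by way of multiquadratic fields.) Apart from basic algebra, the proof relies only on the three textbook facts on cyclotomic fields listed below.

Section \ref{sect:cyclotomic} introduces the units. Section \ref{sect:lattices} proves Theorem \ref{TI:units} for all quadratic lattices, free or not. Section \ref{sect:example} gives an explicit field with both properties in Theorem \ref{TI:meager}, and Section \ref{sect:topology} proves that theorem.

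\section{Cyclotomic units between 0 and 4}\label{sect:cyclotomic}

All fields are subfields of $\C$, and $\mu_N$ is the group of $N$-th roots of unity. We use the following facts \cite[Proposition 2.4, Theorem 2.5, Proposition 2.8]{Was}.
\begin{enumerate}
\item[(C1)] If $M$ and $N$ are coprime, then $\Q(\mu_M)\cap\Q(\mu_N)=\Q$.
\item[(C2)] The Galois group of $\Q(\mu_N)/\Q$ is $(\Z/N\Z)^\times$, with $a$ acting on $\mu_N$ by $\zeta\mapsto\zeta^a$.
\item[(C3)] If the order of a root of unity $\zeta$ has two distinct prime factors, then $1-\zeta$ is a unit.
\end{enumerate}

Multiplying the odd primes in pairs gives pairwise coprime integers $N_1=3\cdot5$, $N_2=7\cdot11$, $N_3=13\cdot17$, and so on. Put
\[
\zeta_k=e^{2\pi i/N_k},\qquad \delta_k=\zeta_k-\zeta_k^{-1},\qquad
\varepsilon_k=-\delta_k^2=(1-\zeta_k^2)(1-\zeta_k^{-2}).
\]
By (C3), $\varepsilon_k$ is a unit. Its conjugates are the numbers $4\sin^2(2\pi a/N_k)$ with $a$ coprime to $N_k$, and they lie in the open interval $(0,4)$ because $N_k\nmid 4a$. Thus $\varepsilon_k$ is totally positive, and $\sqrt{\varepsilon_k\varepsilon_l}=\pm\delta_k\delta_l$ is totally real for all $k,l$.

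\begin{lem}\label{lem:adjoin}
Let $F\subset E$ be totally real number fields. There is $r\geq1$ such that the totally real field $K=F(\varepsilon_k\mid k\geq r)$ satisfies
\[
K\cap E=F\qquad\text{and}\qquad \sqrt{\varepsilon_k\varepsilon_l}\notin K\quad\text{for all distinct }k,l\geq r.
\]
If $E=\Q$, one can take $r=1$.
\end{lem}

\begin{proof}
As $E$ has only finitely many subfields, those that lie in some cyclotomic field all lie in a single $\Q(\mu_M)$. Choose $r$ so that $N_k$ is coprime to $M$ for all $k\geq r$; if $E=\Q$, take $M=r=1$. Since $K$ is the increasing union of the fields $K_t=F(\varepsilon_r,\dots,\varepsilon_t)$, it is enough to prove the two assertions for each $K_t$, with $r\leq k,l\leq t$.

Let $N=N_r\cdots N_t$ and $C=\Q(\mu_N)$, so that $K_t\subset FC$. By (C1), $E\cap C\subset\Q(\mu_M)\cap C=\Q$. Hence, for every subfield $D\subset E$, restriction to $C$ gives an isomorphism
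\begin{equation}\label{eq:galois}
\operatorname{Gal}(DC/D)\cong\operatorname{Gal}(C/\Q)=(\Z/N\Z)^\times.
\end{equation}
For $D=FC\cap E$ we have $F\subset D$ and $DC=FC$. So $[FC:D]=[FC:F]$ by \eqref{eq:galois}, and $D=F$. In particular $K_t\cap E=F$.

By \eqref{eq:galois} and the Chinese Remainder Theorem, some $\sigma\in\operatorname{Gal}(FC/F)$ inverts $\zeta_k$ and fixes the other $\zeta_j$ with $r\leq j\leq t$. It fixes $\varepsilon_r,\dots,\varepsilon_t$, and hence all of $K_t$. But for $l\neq k$ it changes the sign of $\delta_k\delta_l\neq0$, so $\delta_k\delta_l\notin K_t$.
\end{proof}

\section{Quadratic lattices and reflections}\label{sect:lattices}

Let $K\in\mc X$. By a \emph{quadratic lattice} $(\mc L,Q)$ over $K$ we mean a finitely generated torsion-free $\co_K$-module $\mc L$ with a map $Q:\mc L\to\co_K$ such that $Q(av)=a^2Q(v)$ for $a\in\co_K$, and such that
\[
B(v,w)=\tfrac12\bigl(Q(v+w)-Q(v)-Q(w)\bigr)
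\]
is bilinear. Note that $2B$ takes values in $\co_K$. The \emph{rank} is $\dim_K(\mc L\otimes_{\co_K}K)$. The lattice is \emph{positive definite} if $Q(v)$ is totally positive for all $v\neq0$, and \emph{universal} if in addition every totally positive element of $\co_K$ is a value of $Q$. Quadratic forms in $n$ variables are the case $\mc L=\co_K^n$.

We begin with a statement in Euclidean geometry. For a vector $u$ of length $1$, let $s_u(x)=x-2\langle u,x\rangle u$ be the reflection along $u$.

\begin{lem}\label{lem:reflections}
Let $\Phi_1,\dots,\Phi_m$ be pairwise disjoint, non-empty, finite sets of vectors of length $1$ in a Euclidean space $V$, and let $\Phi$ be their union. If $s_u(\Phi_i)\subset\Phi_i$ for all $u\in\Phi$ and all $i$, then $m\leq\dim V$.
\end{lem}

\begin{proof}
As $\Phi$ is finite, there is a linear form $h:V\to\R$ with no zero in $\Phi$. For each $i$, pick $u_i\in\Phi_i$ with $|h(u_i)|$ minimal. Since $-u_i=s_{u_i}(u_i)\in\Phi_i$, we may take $h(u_i)>0$.

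We claim that $\langle u_i,u_j\rangle\leq0$ for $i\neq j$. Suppose that $c=\langle u_i,u_j\rangle>0$, where, say, $h(u_j)\leq h(u_i)$. As $u_i\neq u_j$, we have $c<1$. Therefore $0<2c\,h(u_j)<2h(u_i)$, and
\[
|h(s_{u_j}(u_i))|=|h(u_i)-2c\,h(u_j)|<h(u_i).
\]
Since $s_{u_j}(u_i)\in\Phi_i$, this contradicts the choice of $u_i$.

It follows that $u_1,\dots,u_m$ are linearly independent. Indeed, any linear relation can be written as $\sum_{i\in I}a_iu_i=\sum_{j\in J}a_ju_j$, with $I,J$ disjoint and all coefficients positive. The common value $y$ of the two sides satisfies
\[
\langle y,y\rangle=\sum_{i\in I,\,j\in J}a_ia_j\langle u_i,u_j\rangle\leq0.
\]
So $y=0$, and applying $h$ to each side shows that $I=J=\emptyset$.
\end{proof}

\begin{thm}\label{thm:units}
Let $K\in\mc X$, and let $(\mc L,Q)$ be a positive definite quadratic lattice of rank $n$ over $K$. Then at most $n$ classes of $\sqcl$ contain a value of $Q$. In particular, if the lattice is universal, then $|\sqcl|\leq n$.
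\end{thm}

\begin{proof}
Let $v_1,\dots,v_m\in\mc L$ be such that the $\eta_i=Q(v_i)$ are units in distinct classes. Let $F\subset K$ be the number field generated by all the $B(v_i,v_j)$, and put
\[
\mc M=\co_Fv_1+\dots+\co_Fv_m,\qquad R_i=\{v\in\mc M\mid Q(v)=\eta_i\}.
\]
On $\mc M$, both $Q$ and $2B$ take values in $F\cap\co_K=\co_F$. Each $R_i$ contains $v_i$, and it is finite, since $\Tr_{F/\Q}\circ\,Q$ is a positive definite integer-valued quadratic form on the finitely generated free $\Z$-module $\mc M$. For $v\in R_j$, the reflection
\begin{equation}\label{eq:reflection}
w\mapsto w-\eta_j^{-1}\,2B(v,w)\,v
\end{equation}
preserves $Q$, and it maps $\mc M$ into itself because $\eta_j$ is a unit. So it maps every $R_i$ into itself.

Using the inclusion $K\subset\R$, view $\mc L$ inside the $n$-dimensional real space $V=\mc L\otimes_{\co_K}\R$. The extension of $B$ to $V$ is an inner product, as one sees from an orthogonal basis of $\mc L\otimes_{\co_K}K$. The sets $\Phi_i=\eta_i^{-1/2}R_i$ consist of vectors of length $1$. For $u=\eta_j^{-1/2}v\in\Phi_j$, the reflection $s_u$ is the map \eqref{eq:reflection}, so $s_u(\Phi_i)\subset\Phi_i$.

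Finally, if $u\in\Phi_i\cap\Phi_j$, then $\sqrt{\eta_i}\,u$ and $\sqrt{\eta_j}\,u$ lie in $\mc M$, and hence
\[
\sqrt{\eta_i\eta_j}=B(\sqrt{\eta_i}\,u,\sqrt{\eta_j}\,u)\in K.
\]
A square root of a unit is a unit, so $\eta_i\eta_j\in\co_K^{\times2}$ and $i=j$. Thus the $\Phi_i$ are pairwise disjoint, and Lemma \ref{lem:reflections} gives $m\leq n$.
\end{proof}

\section{An example}\label{sect:example}

A field with neither a universal form nor the Northcott property is constructed in \cite[Section 4]{DKMWY} as an extension of the compositum of all real quadratic fields. The units $\varepsilon_k$ give such a field directly.

\begin{prp}\label{prp:example}
There is no universal quadratic lattice over $K=\Q(\varepsilon_k\mid k\geq1)$, and $\co_K$ does not have the Northcott property.
\end{prp}

\begin{proof}
By Lemma \ref{lem:adjoin} with $F=E=\Q$, the $\varepsilon_k$ lie in pairwise distinct classes of $\sqcl$, so Theorem \ref{thm:units} excludes a universal lattice. They are also infinitely many elements of $\co_K$ of house less than $4$.
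\end{proof}

\begin{rmk}
Over this field, the form $\varepsilon_1X_1^2+\dots+\varepsilon_nX_n^2$ represents $n$ distinct classes. So the bound in Theorem \ref{thm:units} is attained for every $n$.
\end{rmk}

\section{The category argument}\label{sect:topology}

We now prove Theorem \ref{TI:meager}, including the refinements given in \cite[Section 5]{DKMWY}.

\begin{thm}\label{thm:meager}
Every $K\in\mc X$ outside a meager set has the following properties.
\begin{enumerate}
\item The group $\sqcl$ is infinite.
\item There is no universal quadratic lattice over $K$.
\item Infinitely many elements of $\co_K$ have house less than $2$. In particular, $\co_K$ does not have the Northcott property.
\end{enumerate}
\end{thm}

\begin{proof}
For $m\geq1$, let $G_m$ be the set of all $K\in\mc X$ for which there is a set $I$ of $m$ positive integers with
\[
\varepsilon_k\in K\quad\text{for all }k\in I,\qquad \sqrt{\varepsilon_k\varepsilon_l}\notin K\quad\text{for all distinct }k,l\in I.
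\]
For each $I$ these conditions define a basic open set, so $G_m$ is open.

To see that $G_m$ is dense, take a non-empty basic open set $H(S,T)$, and put $F=\Q(S)$ and $E=F(T)$. Every member of $H(S,T)$ contains $F$, so $F\cap T=\emptyset$. The field $K$ given by Lemma \ref{lem:adjoin} lies in $G_m$. As $K\cap E=F$, it contains $S$ and is disjoint from $T$, so it lies in $H(S,T)$ as well.

Hence each $\mc X\setminus G_m$ is nowhere dense, and the complement of $\bigcap_mG_m$ is meager. Let $K\in\bigcap_mG_m$. For every $m$, the field $K$ contains $m$ of the units $\varepsilon_k$ in pairwise distinct classes of $\sqcl$. This proves (1), and (2) follows from Theorem \ref{thm:units}. Moreover, $\co_K$ contains infinitely many distinct numbers $\varepsilon_k-2$, and all their conjugates lie in $(-2,2)$. This proves (3).
\end{proof}

\end{document}
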